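\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\ep}{\hfill$\Box$\par\medskip}

\begin{document}
\title{A Short Proof of the Characterization of\\ Complete Nevanlinna-Pick Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove both halves of the McCullough-Quiggin theorem, in the form given to it by Agler and McCarthy, by adding one point to a normalized kernel. For necessity we normalize at an old point, and apply the Cauchy-Schwarz inequality. For sufficiency we normalize at the new point, and factor one inequality through a contraction. No invariant subspace, Parrott's lemma or realization formula is needed.
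\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a set and $S$ a subset of $X$. A scalar or matrix valued function $A$ on $S\times S$ is {\it positive} if the matrix $(A(x_i,x_j))$ is positive semi-definite for all $x_1,\dots,x_n$ in $S$. We take for granted two standard facts. A function $A$ with $\mu$-by-$\mu$ values is positive exactly when $A(x,y)=r(x)r(y)^*$ for some operators $r(x)$ from a Hilbert space $\K$ to $\C^\mu$. And the pointwise product of a positive scalar function with a positive function is positive (Schur's theorem). We abbreviate the function $r(x)r(y)^*$ to $rr^*$.

A {\it kernel} is a positive scalar function $k$ on $X\times X$ with no zeros on the diagonal. It is {\it irreducible} if it has no zeros at all. Let $\Hk$ be its Hilbert function space, with kernel functions $k_x$ satisfying $\la k_y,k_x\ra=k(x,y)$. To a function $\Phi$ from $S$ to the $\mu$-by-$\nu$ matrices we attach the function
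\[
P_\Phi(x,y)\ =\ k(x,y)\,\bigl(I-\Phi(x)\Phi(y)^*\bigr),\qquad x,y\in S,
\]
and we call $\Phi$ {\it admissible} if $P_\Phi$ is positive. Since
\[
\sum_{i,j}\la P_\Phi(x_i,x_j)v_j,v_i\ra\ =\
\Bigl\|\sum_j k_{x_j}\otimes v_j\Bigr\|^2-\Bigl\|\sum_j k_{x_j}\otimes\Phi(x_j)^*v_j\Bigr\|^2 ,
\]
admissibility means that $k_x\otimes v\mapsto k_x\otimes\Phi(x)^*v$ defines a contraction. When $S=X$, the adjoint of this map is multiplication by $\Phi$, so the admissible functions on $X$ are the multipliers of norm at most one. Thus $k$ is a {\it complete Nevanlinna-Pick kernel}, in the sense of \cite{AM}, if for every $\nu$, every admissible $\nu$-by-$\nu$ matrix valued function on a finite subset of $X$ has an admissible extension to $X$. If this holds for $\nu=1$, then $k$ is a {\it Nevanlinna-Pick kernel}. (The kernels of \cite{AM} are the complex conjugates of ours, and are assumed to be strictly positive definite on an infinite set. We need neither assumption.)

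In Section~\ref{sec1} we prove the characterization of complete Nevanlinna-Pick kernels due to S.~McCullough \cite{Mc1,Mc2} and P.~Quiggin \cite{Q1,Q2}, as formulated by J.~Agler and J.~McCarthy \cite[Theorem 1.2]{AM}. The simplest earlier proofs we know are those of G.~Knese \cite{Kn} and of McCullough and G.~Tsikalas \cite{MT} for necessity, and that of J.~Ball, T.~Trent and V.~Vinnikov \cite{BTV} for sufficiency.

For necessity, we owe the induction and the choice of test data to \cite{AM} and \cite{Kn}. In those papers the base point moves at every step. Knese shows that the extended multiplier acts contractively on the subspace of functions vanishing at the new point, computes the kernel of that subspace, and then removes a rank one factor by Schur's theorem. The proof in \cite{MT} goes through the same subspace, in the setting of pairs of kernels. Our observation is that if the base point is held fixed, these steps can all be omitted: the extended function already factors the matrix that is to be proved positive, apart from one diagonal entry.

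For sufficiency, the plan of extending one point at a time goes back to Agler \cite{Ag} and Quiggin \cite{Q1}, who compress to a subspace and apply Parrott's lemma \cite{Pa}. The proof in \cite{BTV} instead builds a colligation on a tensor product, forms its transfer function, and verifies that this function is a contractive multiplier and interpolates. We take the identity that underlies \cite{BTV}, but normalize at the point being added. The unknown value then drops out of one side, and it can be read off after a single use of Douglas's factorization argument \cite{Do} (a device also familiar from proofs of Parrott's lemma). Unlike \cite{BTV}, we get no closed formula for the interpolant, and we need Zorn's lemma when $X$ is uncountable.

In Section~\ref{sec2} we note that the same proof shows the row-valued, matrix-valued and operator-valued interpolation properties to be equivalent.

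In Section~\ref{sec3} we recover the representation of Agler and McCarthy by the kernel of the unit ball.

\section{Characterization by One-Point Extensions}
\label{sec1}

The following lemma, which is \cite[Lemma 1.1]{AM}, explains why only irreducible kernels need be considered. The theorem does not depend on it, and we prove it afterwards, by the same method.

\begin{lemma}
\label{lem}
If $k$ is a Nevanlinna-Pick kernel, then $k(x,y)\neq0$ is an equivalence relation on $X$.
\end{lemma}

In that case each $P_\Phi$ is block diagonal with respect to the equivalence classes, so an extension problem can be solved separately on each class.

For an irreducible kernel $k$ and a point $z$ of $X$, put
\[
F_z(x,y)\ =\ 1-\frac{k(x,z)\,k(z,y)}{k(x,y)\,k(z,z)} .
\]
This function is zero when $x$ or $y$ equals $z$. If $\delta$ has no zeros, replacing $k(x,y)$ by $\delta(x)\overline{\delta(y)}k(x,y)$ changes neither $F_z$ nor the class of admissible functions. The choice $\delta(x)=\sqrt{k(z,z)}/k(x,z)$ {\it normalizes $k$ at $z$}, which means that $k(x,z)=1$ for all $x$. Then $F_z=1-1/k$.

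\begin{theorem}
\label{thm}
An irreducible kernel $k$ is a complete Nevanlinna-Pick kernel if and only if $F_z$ is positive for every $z$ in $X$; that is, if and only if
\[
\left(1-\frac{k(x_i,x_n)\,k(x_n,x_j)}{k(x_i,x_j)\,k(x_n,x_n)}\right)_{i,j=1}^{n-1}\ \geq\ 0
\]
for all distinct points $x_1,\dots,x_n$ of $X$.
\end{theorem}

\bp
(Necessity): Admissible row-valued functions on finite sets have admissible extensions. Indeed, adding rows of zeros makes such a function square and keeps it admissible, and the first row of an admissible function is admissible.

Fix $z$, normalize $k$ at $z$, and write $F=F_z$. Any row-valued function $b$ satisfies
\begin{equation}
\label{nec}
F-bb^*\ =\ (P_b-1)/k .
\end{equation}
We show by induction that $F$ is positive on every finite set $S$ containing $z$. On $\{z\}$ it is zero. Suppose it is positive on $S$, and let $w$ be a point outside $S$. Write $F=bb^*$ on $S\times S$, with $b$ row-valued. Then $b(z)=0$, and $P_b=1$ on $S\times S$ by (\ref{nec}). So $b$ is admissible, and we may extend it admissibly to $S\cup\{w\}$.

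Write $P_b(x,y)=\la h_y,h_x\ra$ for $x,y$ in $S\cup\{w\}$. The vectors $h_x$ with $x\in S$ are unit vectors whose inner products are all $1$, so they all equal $h_z$. As $b(z)=0$, it follows that
\begin{equation}
\label{key}
P_b(x,w)\ =\ P_b(z,w)\ =\ k(z,w)\ =\ 1,\qquad x\in S .
\end{equation}
The Cauchy-Schwarz inequality now gives $P_b(w,w)\geq1$. By (\ref{nec}), the matrix of $F$ on $S\cup\{w\}$ is therefore $bb^*$ plus a non-negative number in the $(w,w)$ entry. Hence it is positive.

\medskip
(Sufficiency): Admissibility is tested on finitely many points at a time, so the union of a chain of admissible functions is admissible. By Zorn's lemma, it is enough to extend an admissible function $\Phi$ from an arbitrary subset $S$ to one more point $z$.

Normalize $k$ at $z$. Whatever value we give to $\Phi(z)$, we have $(1-F_z)P_\Phi=I-\Phi\Phi^*$ on $S\cup\{z\}$, that is,
\begin{equation}
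\label{suf}
P_\Phi\ =\ (I+F_zP_\Phi)-\Phi\Phi^* .
\end{equation}
The function $F_zP_\Phi$ is zero when either variable is $z$, so it does not depend on $\Phi(z)$. It is positive on $S$ by Schur's theorem, and so also on $S\cup\{z\}$. The constant function $I$ is positive too. We can therefore write $I+F_zP_\Phi=rr^*$ on $S\cup\{z\}$ {\it before} choosing $\Phi(z)$, with operators $r(x)$ defined on a Hilbert space $\K$.

By (\ref{suf}), the admissibility of $\Phi$ on $S$ says that
\[
\Bigl\|\sum_j\Phi(x_j)^*v_j\Bigr\|\ \leq\ \Bigl\|\sum_j r(x_j)^*v_j\Bigr\|
\]
for all finite families of points $x_j$ in $S$ and vectors $v_j$. So $r(x)^*v\mapsto\Phi(x)^*v$, for $x\in S$, defines a contraction on a subspace of $\K$. Extend it by continuity, and by zero on the orthogonal complement, to a contraction $C$ on $\K$. Then $\Phi(x)=r(x)C^*$ for $x$ in $S$. Define $\Phi(z)=r(z)C^*$. Now (\ref{suf}) reads
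\[
P_\Phi(x,y)\ =\ r(x)\,(I-C^*C)\,r(y)^*,\qquad x,y\in S\cup\{z\},
\]
and this is positive.
\ep

\noindent{\sc Proof of Lemma \ref{lem}: }
Only transitivity is in question. Let $x,z,w$ be distinct, with $k(x,z)\neq0$ and $k(z,w)\neq0$. Rescale so that $k(\cdot,z)=1$ at these three points; then $k(x,x)\geq1$. Put $b(z)=0$ and $b(x)=(1-1/k(x,x))^{1/2}$, so that $P_b=1$ on $\{z,x\}\times\{z,x\}$. Extend $b$ admissibly to $w$. The argument for (\ref{key}) gives $P_b(x,w)=1$, and so $k(x,w)\neq0$.
\ep

One base point suffices. This is known, as is the eigenvalue criterion below, which is Quiggin's \cite{Q1}. We include the usual argument (see \cite[Section 1]{AM}).

\begin{cor}
\label{cor}
For an irreducible kernel $k$, the following are equivalent.
\begin{enumerate}
\item[(i)] $k$ is a complete Nevanlinna-Pick kernel.
\item[(ii)] $F_z$ is positive for some $z$.
\item[(iii)] For all $x_1,\dots,x_n$, the matrix $(1/k(x_i,x_j))$ has exactly one positive eigenvalue, counted with multiplicity.
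\end{enumerate}
\end{cor}

\bp
Rescaling $k$ changes the matrices in (iii) by a congruence, so we may normalize at any point. Theorem~\ref{thm} shows that (i) implies (ii). If (ii) holds, normalize at $z$. Then $1/k=1-F_z$ is dominated by a positive function of rank one and has positive diagonal entries, which gives (iii). If (iii) holds, take distinct points $x_1,\dots,x_n$ and normalize at $x_n$. Subtracting the last row from the other rows, and then the last column from the other columns, shows that $(1/k(x_i,x_j))$ is congruent to
\[
\bigl(-F_{x_n}(x_i,x_j)\bigr)_{i,j=1}^{n-1}\ \oplus\ 1 .
\]
The first summand can have no positive eigenvalue, so (i) follows from Theorem~\ref{thm}.
\ep

\section{Row-valued and Operator-valued Data}
\label{sec2}

Admissibility makes sense, with the same definition, for functions whose values are bounded operators between two fixed Hilbert spaces. The next theorem contains the equivalence of the vector-valued and complete Nevanlinna-Pick properties from \cite[Section 2]{AM}.

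\begin{theorem}
For any kernel $k$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every admissible row-valued function on a finite set extends admissibly to any one further point.
\item[(ii)] $k$ is a complete Nevanlinna-Pick kernel.
\item[(iii)] Every admissible operator-valued function on a subset of $X$ extends admissibly to $X$.
\end{enumerate}
\end{theorem}

\bp
Clearly (iii) implies (ii), and (ii) implies (i) by adding rows of zeros. Assume (i). The proof of Lemma~\ref{lem} needs only (i), so we may suppose that $k$ is irreducible. The proof of necessity in Theorem~\ref{thm} also needs only (i), so each $F_z$ is positive. The proof of sufficiency made no use of the size or shape of the values of $\Phi$, and the two standard facts from the Introduction hold for operator-valued functions. So it gives (iii).
\ep

\section{Representation on the Unit Ball}
\label{sec3}

Finally we deduce the formula on which the universality theorem of \cite[Sections 3 and 4]{AM} rests. The deduction is theirs.

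\begin{theorem}
An irreducible kernel $k$ is a complete Nevanlinna-Pick kernel if and only if
\begin{equation}
\label{rep}
k(x,y)\ =\ \frac{\delta(x)\overline{\delta(y)}}{1-\la f(x),f(y)\ra}
\end{equation}
for some function $\delta$ without zeros and some map $f$ from $X$ into the open unit ball of a Hilbert space. If $k$ is strictly positive definite, then $f$ is injective.
\end{theorem}

\bp
(Sufficiency): By (\ref{rep}), $1/k$ is a positive function of rank one minus a positive function. Its diagonal entries are positive, so condition (iii) of Corollary~\ref{cor} holds.

(Necessity): Fix $z$. By Theorem~\ref{thm} we can write $F_z(x,y)=\la f(x),f(y)\ra$, and $\|f(x)\|^2=F_z(x,x)<1$. With $\delta(x)=k(x,z)/\sqrt{k(z,z)}$, formula (\ref{rep}) is the definition of $F_z$ solved for $k(x,y)$.

If $f(x)=f(y)$, then $k_x$ and $k_y$ are proportional by (\ref{rep}). For a strictly positive definite kernel this forces $x=y$.
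\ep

\end{document}
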